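\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ON}{\|\Omega\|}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\bb}{{\bar\beta}}
\newcommand{\mb}{{\bar\mu}}
\newcommand{\nb}{{\bar\nu}}
\newcommand{\zb}{{\bar\zeta}}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\jb}{{\bar\jmath}}
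\newcommand{\Dsl}{\slashed{D}}

\title{The Effective Field Theory of Heterotic Vacua\\ at Second Order in $\alpha'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the K\"ahler potential, matter field metric and Yukawa couplings of large radius heterotic vacua through order $\alpha'^2$, without assuming that the dilaton is constant. Dimensional reduction gives $\cK=-\log 8M^2$ with $M=\frac16\int\ON\,\omega^3$, a formula previously proposed on geometric grounds. It differs from the special geometry expression by the variance of the dilaton. For an explicit family of stable bundles on the quintic we prove that the difference is not a K\"ahler transformation. The conjecture that the special geometry expression holds to all orders is therefore false at order $\alpha'^2$. We also obtain the first correction to the matter field metric, and hence to the normalised Yukawa couplings, in closed form in terms of the uncorrected Calabi--Yau data.
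\end{abstract}

\tableofcontents

\section{Introduction}

We consider the $E_8{\times}E_8$ heterotic string on $\mathbb{R}^{3,1}\times X$ with $\mathcal N{=}1$ supersymmetry. In the large radius limit $X$ is a Calabi--Yau threefold carrying a stable holomorphic bundle $\cE$, whose structure group leaves unbroken a gauge algebra $\mathfrak g$. The light scalars are moduli $y^\alpha$ and charged fields $C^\xi$, with Lagrangian
\begin{equation}\label{eq:L}
\mathcal L=\frac{1}{2\kappa_4^2}\sqrt{-G_4}\left(\mathcal R_4-2G_{\alpha\bb}\,\del_e y^\alpha\del^e y^\bb-2G_{\xi\zb}\,D_eC^\xi D^eC^\zb+\cdots\right).
\end{equation}
Candelas, de la Ossa and McOrist \cite{CDM} showed that, to first order in $\alpha'$, the moduli metric has the potential
\begin{equation}\label{eq:K0}
\cK_0=-\log\Big(\frac43\int\omega^3\Big)-\log\Big(\ii\int\Omega\,\overline\Omega\Big),
\end{equation}
where $\omega$ is the corrected hermitian form and $\Omega$ the holomorphic three-form. They conjectured that this form persists to all orders. McOrist \cite{McOrist} computed the matter field metric and the Yukawa couplings at order $\alpha'$, which is where they first appear, and asked for a proof of the conjecture at second order. In this paper we compute all three quantities through order $\alpha'^2$.

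The new feature at this order is the dilaton $\Phi$. With $\Delta$ the positive Laplacian of $X$, it satisfies
\begin{equation}\label{eq:f}
2\Delta\Phi=f+\cO(\alpha'^2),\qquad f=\frac{\alpha'}{4}\big(\Tr|F|^2-\Tr|R|^2\big).
\end{equation}
Anomaly cancellation makes the integral of $f$ vanish, but it does not make $f$ vanish. The reduction must therefore be done with the measure
\begin{equation}\label{eq:mu}
\dd\mu=\frac{e^{-2\Phi}\vol}{\int e^{-2\Phi}\vol}=\frac{\ON\,\vol}{M},\qquad M=\int_X\ON\,\vol,\qquad \vol=\frac{\omega^3}{3!}.
\end{equation}
It must also include the components of the metric, $B$-field and gauge field with one leg in spacetime.

We find that the moduli metric has the K\"ahler potential
\begin{equation}\label{eq:K}
\cK=-\log 8M^2+\cO(\alpha'^3)=\cK_0+\frac1V\int_X\big(\Delta^{-1}f\big)^2\,\vol+\cO(\alpha'^3),
\end{equation}
where $V$ is the volume of $X$. Hermitian, complex structure and bundle moduli may all vary. We prove that the second term on the right is not pluriharmonic along a family of deformations of the tangent bundle of the Fermat quintic. So $\cK_0$ is not a K\"ahler potential at order $\alpha'^2$.

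The matter field metric is the inner product of bundle-valued $(0,1)$-forms $\phi_\xi$ in the measure \eqref{eq:mu}. Through order $\alpha'^2$ it can be written using only the Ricci-flat metric, its hermitian Yang--Mills connection and the ordinary harmonic forms:
\begin{equation}\label{eq:G}
G_{\xi\zb}=\frac{\alpha'}{4V}\int_X\Big(g^{\mu\nb}\,\phi^\dag_{\zb\mu}\,(1+s)\,\phi_{\xi\nb}-\big(\sigma,\ii\,\phi^\dag_\zb\,\phi_\xi\big)\Big)\vol+\cO(\alpha'^3),
\end{equation}
where
\begin{equation}\label{eq:sigma}
\sigma=-\Delta^{-1}\Big(\frac{\alpha'}4\Lambda\big(\Tr F^2-\Tr R^2\big)+f\omega\Big),\qquad s=2\Delta_A^{-1}(\sigma,\ii F).
\end{equation}
Setting $s$ and $\sigma$ to zero gives the metric of \cite{McOrist}. That leading term is the one used in numerical calculations of quark masses such as \cite{CFHLO,CRT}. Equation \eqref{eq:G} determines the whole of the first $\alpha'$-correction to the normalised Yukawa couplings.

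The closest earlier work is that of McOrist and Yin \cite{MY}. Building on \cite{MP}, they compute the moduli metric through order $\alpha'^2$ and find that $\cK_0$ keeps its form. They take the dilaton to be constant, treating this as a choice of gauge in the manner of \cite{AQS}, and they note that $\Tr|F|^2=\Tr|R|^2$ then holds at leading order. On a family of vacua with this property, \eqref{eq:K} agrees with their result. However, $f$ is a gauge-invariant scalar, so its vanishing is a restriction on the vacuum. Our example shows that the restriction fails for bundles on the quintic.

The first expression in \eqref{eq:K} has appeared before. The integral $M$ is the dilaton functional of \cite{GRST}. Garcia-Fernandez, Rubio and Tipler \cite{GRT} showed, at fixed complex structure and under a technical hypothesis, that $-\log M$ is the potential of a pseudo-K\"ahler metric obtained by symplectic reduction. Ashmore, Strickland-Constable, Tennyson and Waldram \cite{ASTW} obtained a matching potential from generalised geometry. Whether it governs the kinetic terms of the string was questioned in \cite[App.~B]{MS}, and we know of no derivation from the ten-dimensional action. That derivation, the counterexample and the matter sector at order $\alpha'^2$ are the contributions of this paper.

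The paper is arranged as follows. In \S\ref{s2} we fix conventions and describe the vacua. In \S\ref{s3} we reduce the action to obtain the moduli metric, and in \S\ref{s4} we find its potential. In \S\ref{s5} we treat the matter fields and their Yukawa couplings. The results are collected in \S\ref{s6}, and \S\ref{s7} contains the counterexample.

\subsection{Table of notation}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Quantity & Definition\\
\hline\hline
$e$; \ $m,n$; \ $\mu,\nu$; \ $i,j$ & spacetime; real; holomorphic; unitary frame indices\\
\hline
$\IA=(A,\Theta)$, \ $\IF=(F,R)$ & gauge and tangent bundle connections, and their curvatures\\
\hline
$\langle\cdot\,,\cdot\rangle$ & $\frac{\alpha'}{4}\Tr$ on the gauge part, $-\frac{\alpha'}{4}\Tr$ on the tangent part\\
\hline
$(\beta,\beta')$, \ $\Lambda$ & $\frac12\beta_{mn}\beta'^{mn}$; contraction with $\omega$, so $\Lambda\beta=-\ii g^{\mu\nb}\beta_{\mu\nb}$\\
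\hline
$\nabla$, \ $\hn$ & gauge covariant Levi-Civita derivative; $e^{2\Phi}\,\nabla\, e^{-2\Phi}$\\
\hline
$\Delta^{-1}$, \ $\Delta_A^{-1}$ & Green's operators of $\dd\dd^\dag+\dd^\dag\dd$ and of $\dd_A^\dag\dd_A$\\
\hline
$\slashed\beta$ & $\frac1{p!}\beta_{m_1\cdots m_p}\gamma^{m_1\cdots m_p}$, with $\{\gamma_m,\gamma_n\}=2g_{mn}$\\
\hline
\end{tabular}
\end{center}
Wedge symbols are usually omitted. The traces are positive definite and are normalised so that $f=0$ for the standard embedding.

\section{Heterotic geometry}\label{s2}

We work at string tree level and ignore worldsheet instantons. We assume that the vacua depend smoothly on $\alpha'$, that the limiting metric has holonomy $SU(3)$, and that the holonomy group of $A$ is semisimple. The parameter space $\cM$ is a smooth part of the moduli space.

\subsection{The action and its vacua}

The bosonic action is
\begin{equation}\label{eq:S}
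S=\frac1{2\kappa_{10}^2}\int\!\sqrt{-g_{10}}\;e^{-2\Phi}\Big\{\mathcal R+4(\del\Phi)^2-\tfrac12|H|^2-\tfrac12\langle\IF_{MN},\IF^{MN}\rangle\Big\},
\end{equation}
where $H=\dd B-\frac{\alpha'}4(\mathrm{CS}[A]-\mathrm{CS}[\Theta])$, so that $\dd H=-\langle\IF\wedge\IF\rangle$. When $\Theta$ is the Hull connection $\Theta^+=\Theta^{\rm LC}+\frac12H$, this is the action of the heterotic string up to $\cO(\alpha'^3)$ \cite{BdR}.

It is convenient to treat $\Theta$ first as an independent gauge field. We call this the \emph{auxiliary theory}. It is the supergravity of \cite{CM} with an indefinite trace, and in it we can calculate without expanding in $\alpha'$. We keep only those vacua in which $\Theta$ is the hermitian Yang--Mills connection on the holomorphic tangent bundle, so that $\Theta$ brings no extra parameters. This is a holomorphic condition. In \S\ref{s:hull} we show that the auxiliary theory and the string have the same kinetic terms through order $\alpha'^2$.

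A supersymmetric vacuum of the auxiliary theory has a Weyl spinor $\eta$ on $X$, with $\eta^\dag\eta=1$ and
\begin{equation}\label{eq:KSE}
\nabla_m\eta=\tfrac14\slashed H_m\eta,\qquad\big(\slashed{\dd\Phi}-\tfrac12\slashed H\big)\eta=0,\qquad\slashed\IF\eta=0,
\end{equation}
where $\slashed H_m=\frac12H_{mnp}\gamma^{np}$. The first two equations imply
\begin{equation}\label{eq:D}
\Dsl\eta=0,\qquad \Dsl=\gamma^m\nabla_m-\tfrac14\slashed H-\slashed{\dd\Phi}.
\end{equation}
The spinor defines a complex structure in which $\gamma^\mu\eta=0$. Its bilinears are $\omega=\ii g_{\mu\nb}\dd x^\mu\dd x^\nb$ and $\widehat\Omega=\Omega/\ON$, where $\ii\Omega\overline\Omega=\ON^2\vol$. We tie the phase of $\eta$ to that of $\Omega$ by $\widehat\Omega_{mnp}\propto\eta^T\gamma_{mnp}\eta$. In terms of forms, \eqref{eq:KSE} gives the Hull--Strominger equations \cite{Hull,Strominger}
\begin{equation}\label{eq:HS}
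\begin{gathered}
\dd\Omega=0,\qquad\ON\propto e^{-2\Phi},\qquad\dd\big(\ON\,\omega^2\big)=0,\\
H=\ii(\del-\delb)\omega,\qquad\IF^{0,2}=0,\qquad\omega^2\,\IF=0.
\end{gathered}
\end{equation}

\subsection{Variations of the fields}

We describe a variation by
\begin{equation}\label{eq:var}
h_{mn}=\delta g_{mn},\qquad\fa=\delta\IA,\qquad\cB=\delta B+\langle\IA\wedge\fa\rangle,\qquad\varpi=\delta\Phi-\tfrac14h,
\end{equation}
with $h=g^{mn}h_{mn}$. Then $\delta H=\dd\cB-2\langle\fa\wedge\IF\rangle$. The measure $\dd\mu$ is unchanged exactly when $\varpi$ is constant on $X$. We also write $E_{mn}=h_{mn}+\cB_{mn}$.

A diffeomorphism $v$, a $B$-field gauge transformation $\lambda$ and a gauge transformation $\epsilon$ give the variation
\begin{equation}\label{eq:gauge}
\begin{aligned}
h_{mn}&=2\nabla_{(m}v_{n)},&\qquad\cB&=\iota_vH+\dd\lambda+2\langle\epsilon,\IF\rangle,\\
\varpi&=-\tfrac12\hn_mv^m,&\fa&=\iota_v\IF+\dd_\IA\epsilon.
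\end{aligned}
\end{equation}

To compare spinors for different metrics we vary the coframe by $\frac12h_m{}^n$. It is then natural to define
\[
\widehat\delta\eta=\delta\eta-\tfrac14\slashed\cB\,\eta.
\]
In Appendix~\ref{appA} we show that any variation through supersymmetric vacua satisfies
\begin{equation}\label{eq:key}
\Dsl\,\widehat\delta\eta=\tfrac14\big(\cC_m+4\del_m\varpi-\hn^n\cB_{nm}\big)\gamma^m\eta,
\end{equation}
where
\begin{equation}\label{eq:C}
\cC_m=\hn^nh_{nm}-\tfrac12H_{mnp}\cB^{np}+2\langle\fa^n,\IF_{nm}\rangle.
\end{equation}

\subsection{The background to first order}\label{s:first}

The first-order solution is known \cite{WW,GPT}. We derive it in the form we need. Fix the complex structure and the holomorphic bundle. Write the hermitian form as $\omega+\omega_1+\cO(\alpha'^2)$, where in this subsection $\omega$ is Ricci-flat and is chosen so that $\omega_1$ has no harmonic part. Put
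\[
u=\tfrac12\Lambda\omega_1,\qquad\sigma=\omega_1-u\,\omega,\qquad\rho=\langle\IF\wedge\IF\rangle,
\]
so that $\Lambda\sigma=-u$. The norm $\ON$ changes by a factor $1-u$, and hence $2\Phi=u+\text{const}$. A $(1,1)$-form satisfies $\star\beta=-\omega\beta+\frac12(\Lambda\beta)\omega^2$. Therefore
\begin{equation}\label{eq:dbal}
\delta\big(\tfrac12\ON\,\omega^2\big)=-\ON\star\sigma,\qquad\delta M=\ON\int u\,\vol=0.
\end{equation}
So \eqref{eq:HS} and the Bianchi identity become $\dd^\dag\sigma=0$ and $2\ii\del\delb\omega_1=\rho$. The K\"ahler identities give
\[
\Lambda\,\ii\del\delb\sigma=-\ii\del\delb u-\tfrac12\Delta\sigma,\qquad\Lambda\,\ii\del\delb(u\omega)=\ii\del\delb u-\tfrac12(\Delta u)\,\omega.
\]
Adding these gives $\Delta\omega_1=-\Lambda\rho$. Since $\IF$ is primitive, $\Lambda^2\rho=-2f$. We conclude that
\begin{equation}\label{eq:usigma}
u=\Delta^{-1}f,\qquad\sigma=-\Delta^{-1}(\Lambda\rho+f\omega).
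\end{equation}
These are \eqref{eq:f} and the first half of \eqref{eq:sigma}.

\section{The moduli metric}\label{s3}

In this section we let the parameters vary slowly over spacetime and extract the terms with two spacetime derivatives. We work in the auxiliary theory until \S\ref{s:hull}.

\subsection{Dimensional reduction}

The background solves the field equations. Corrections to the ansatz of second order in spacetime derivatives therefore do not affect the two-derivative action. At first order, Lorentz invariance allows only the components $g_{em}$, $B_{em}$ and $\IA_e$, known as compensators. They enter the action by adding a variation of the form \eqref{eq:gauge} to the spacetime derivatives of the internal fields.

As in a toroidal reduction \cite{MaS}, the two-derivative part of \eqref{eq:S} is the integral against $e^{-2\Phi}\vol$ of
\[
\mathcal R_4+4\,\varpi_e\varpi^e-\tfrac14h_{e\,mn}h^{e\,mn}-\tfrac14\cB_{e\,mn}\cB^{e\,mn}-\langle\fa_{e\,m},\fa^{e\,m}\rangle,
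\]
where the subscript $e$ means that $\delta=\del_e$ in \eqref{eq:var}. The mean $\overline\varpi=\int\varpi\,\dd\mu$ is the variation of the four-dimensional dilaton. This field and $B_{ef}$ form the universal multiplet, which decouples and which we omit. After passing to Einstein frame, the metric on $\cM$ is the quadratic form
\begin{equation}\label{eq:q}
q=\int_X\dd\mu\,\Big(\tfrac14E_{mn}E^{mn}+\langle\fa_m,\fa^m\rangle-4(\varpi-\overline\varpi)^2\Big),
\end{equation}
evaluated at a point where it is stationary with respect to the compensators. Any two stationary points give the same value. Varying $v$, $\lambda$ and $\epsilon$ in \eqref{eq:gauge} and integrating by parts, we find that the conditions for stationarity are
\begin{equation}\label{eq:constraints}
\cC_m+4\del_m\varpi=0,\qquad\hn^n\cB_{nm}=0,\qquad\hn^m\fa_m=\tfrac12\cB^{mn}\IF_{mn}.
\end{equation}
The first two expressions are the ones on the right of \eqref{eq:key}. This is what makes an exact calculation possible.

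\subsection{Solving the constraints}

Take any variation that represents a tangent vector to $\cM$. By solving a Poisson equation we can add a gradient $v$ that makes $\varpi$ constant. It stays constant under further transformations with $\hn_mv^m=0$. The form $q$ is stationary under these, and under $\lambda$ and $\epsilon$, when
\begin{equation}\label{eq:stokes}
\cC_m=\del_mp,\qquad\hn^n\cB_{nm}=0,\qquad\hn^m\fa_m=\tfrac12\cB^{mn}\IF_{mn},
\end{equation}
for some real Lagrange multiplier $p$.

Regard \eqref{eq:stokes} as a linear system for $(v,p,\lambda,\epsilon)$. Constant $p$ and closed $\lambda$ act trivially. So does a covariantly constant $\epsilon$, because it lies in $\mathfrak g$ and hence $\langle\epsilon,\IF\rangle=0$. We discard these parameters; the corresponding components of the equations hold identically. At $\alpha'=0$ the system is triangular. Its diagonal entries are the Stokes operator, $\dd^\dag\dd$ and $\dd_\IA^\dag\dd_\IA$, and these are invertible since $X$ has no Killing vectors. Invertibility is an open condition, so the system has a solution for all small $\alpha'$.

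For this solution, \eqref{eq:key} and \eqref{eq:D} give
\[
\Dsl\,\widehat\delta\eta=\tfrac14\,\slashed{\dd p}\,\eta=\tfrac14\Dsl(p\,\eta).
\]
At $\alpha'=0$ harmonic spinors are parallel, so the kernel of $\Dsl$ on spinors with the chirality of $\eta$ is one-dimensional. The dimension cannot increase under a small perturbation, so the kernel is $\mathbb C\eta$ for small $\alpha'$. Hence $\widehat\delta\eta=(\frac14p+c)\eta$ with $c$ a complex constant. But $\eta^\dag\widehat\delta\eta$ is imaginary, because $\eta^\dag\eta=1$ and $\slashed\cB$ is antihermitian. So $p$ is constant.

We have shown that each tangent vector has a representative that satisfies all of \eqref{eq:constraints} together with
\begin{equation}\label{eq:phys}
\delta(\dd\mu)=0,\qquad\delta\eta=\tfrac14\slashed\cB\,\eta+\tfrac\ii2\theta\,\eta,\qquad\theta\ \text{a real constant}.
\end{equation}
We call this the \emph{physical gauge}. The Einstein equation with both indices in spacetime also requires $\varpi$ to be constant, so these representatives are the ten-dimensional profiles of the massless modes.

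Since $[\gamma_m,\slashed\cB]=2\cB_{mn}\gamma^n$, equation \eqref{eq:phys} says that each index of a bilinear $T$ varies as
\begin{equation}\label{eq:rule}
\delta T_m=\tfrac12E_m{}^n\,T_n,
\end{equation}
while $\widehat\Omega$ acquires in addition the term $\ii\theta\,\widehat\Omega$.

\subsection{Holomorphy}

Four-dimensional supersymmetry makes $\cM$ a complex manifold, whose holomorphic coordinates are the scalars of the chiral multiplets. On a slowly varying background, the supersymmetry variations of the internal gravitino and of the gaugino are proportional to $\gamma^e\otimes E_{e\,mn}\gamma^m\eta$ and $\gamma^e\otimes\fa_{e\,m}\gamma^m\eta$. They contain $\del_ey^\alpha$ and not $\del_ey^\bb$. As $\gamma^\mu\eta=0$, this means that
\begin{equation}\label{eq:hol}
E_{\bb\,\mb n}=0,\quad\fa_{\bb\,\mb}=0,\qquad\text{and by conjugation}\qquad E_{\alpha\,\mu n}=0,\quad\fa_{\alpha\,\mu}=0.
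\end{equation}
These are the holomorphy conditions used in \cite{CDM,McOrist,MY}. They imply $q_{\alpha\beta}=0$. Comparing with \eqref{eq:L}, we obtain
\begin{equation}\label{eq:Gmod}
G_{\alpha\bb}=\int_X\dd\mu\,\Big(\tfrac14E_{\alpha\,mn}E_\bb{}^{mn}+\langle\fa_{\alpha\,m},\fa_\bb{}^m\rangle\Big).
\end{equation}
In a unitary frame \eqref{eq:hol} gives $\cB_{\alpha\,\ib j}=h_{\alpha\,\ib j}$ and $\cB_{\bb\,\ib j}=-h_{\bb\,\ib j}$. The integrand of \eqref{eq:Gmod} is then
\begin{equation}\label{eq:integrand}
\tfrac14h_{\alpha\,\ib\jb}\,h_{\bb\,ij}+\tfrac14\cB_{\alpha\,\ib\jb}\,\cB_{\bb\,ij}+h_{\alpha\,\ib j}\,h_{\bb\,i\jb}+\langle\fa_{\alpha\,\ib},\fa_{\bb\,i}\rangle.
\end{equation}

\subsection{The Hull connection}\label{s:hull}

We now return to the string. The idea that a change of tangent bundle connection amounts to a field redefinition is discussed in \cite{dlOS}. We need it for the kinetic terms.

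Write $\Psi=(g,B,\Phi,A)$, let $S[\Psi,\Theta]$ be \eqref{eq:S}, and let $S_{\rm het}[\Psi]=S[\Psi,\Theta^+]$. The lemma of Bergshoeff and de Roo \cite{BdR}, reviewed in \cite{MP}, states that
\[
\frac{\delta S}{\delta\Theta}\Big|_{\Theta=\Theta^+}=\alpha'L\Big(\frac{\delta S_0}{\delta\Psi}\Big)+\cO(\alpha'^2),
\]
where $S_0$ is the action at $\alpha'=0$ and $L$ is a linear differential operator of first order. Every term of $S$ that contains $\Theta$ carries a factor of $\alpha'$. So for $\Xi=\cO(\alpha')$, Taylor expansion gives
\begin{equation}\label{eq:redef}
S[\Psi,\Theta^++\Xi]=S_{\rm het}\big[\Psi+\alpha'L^\dag\Xi\big]+\cO(\alpha'^3).
\end{equation}

Our ansatz can be put in this form. Without spacetime derivatives, $\Theta$ and $\Theta^+$ both reduce to the Levi-Civita connection at $\alpha'=0$, so their difference is $\cO(\alpha')$. At first order in spacetime derivatives, the lemma says that $\Theta^+$ solves the $\mathfrak{so}(9,1)$ Yang--Mills equation up to $\cO(\alpha')$. This is a linear elliptic problem, modulo gauge transformations. Its zero modes are parallel sections and elements of $H^1(X,T_X)$ and $H^1(X,T_X^*)$, and their number does not depend on $\alpha'$. There is therefore an exact solution within $\cO(\alpha')$ of $\Theta^+$. It differs from the $\Theta$ of our ansatz by zero modes whose coefficients are already of first order in derivatives, and these do not contribute to the two-derivative action.

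It follows from \eqref{eq:redef} that $\Psi+\alpha'L^\dag\Xi$ solves the equations of the string to first order in spacetime derivatives, and has the same two-derivative action, in each case up to $\cO(\alpha'^3)$. This error cannot displace the vacuum along directions lifted by the superpotential, since the superpotential has no perturbative corrections. So the string has the kinetic terms of the auxiliary theory through order $\alpha'^2$.

The redefinition does not change $V$ or the complex structure at this order. On the background it is $\delta g_{mn}\propto\alpha'\nabla^p\Xi_{(m|p|n)}$. Its overlap with a Calabi--Yau metric zero mode $h$ is proportional to the overlap of $\Xi$ with $\nabla_{[p}h_{n]m}$. The latter is the induced variation of the spin connection, and is a harmonic $\mathfrak{su}(3)$-valued one-form. The $\mathfrak u(3)$ part of $\Theta^+$ is the Chern connection, which defines the same holomorphic bundle as $\Theta$. So the $\mathfrak{su}(3)$ part of $\Xi$ is a complexified gauge transformation, and the overlap vanishes.

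The same is true of the further redefinition used in \cite{MP,MY}. It preserves the complex structure, and the trace of its $\delta g_{mn}$ is a multiple of $\alpha'f$, which integrates to zero. Thus $\cK_0$ has the same value through order $\alpha'^2$ in all three sets of fields. By \eqref{eq:diff} below, so does $M$.

\section{The K\"ahler potential}\label{s4}

In $\mathcal N{=}1$ supergravity the K\"ahler form is the curvature of a connection under which the supersymmetry parameter is charged \cite{WB}. Guided by this, we construct a one-form $\cQ$ on $\cM$ from the phase of $\eta$ and compute $\dd\cQ$ in two ways.

\subsection{A connection on the moduli space}

For a variation in any gauge, define the real function $\theta=-2\ii\,\eta^\dag\widehat\delta\eta$, which agrees with \eqref{eq:phys}, and put
\[
\cQ=\int_X\theta\,\dd\mu.
\]
This vanishes on the variations \eqref{eq:gauge}. For these, $\delta\eta$ is the spinorial Lie derivative $v^m\nabla_m\eta+\frac14\slashed{\dd v}\,\eta$. Then \eqref{eq:KSE} gives $\widehat\delta\eta=\frac14(\slashed{\dd v}-\slashed{\dd\lambda})\eta$. So $\theta$ is a multiple of $\Lambda\,\dd(v-\lambda)$, and
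\[
\cQ\;\propto\int_X\ON\,\omega^2\,\dd(v-\lambda)=0
\]
by \eqref{eq:HS}. Hence $\cQ$ is a well-defined one-form on $\cM$. Note that the weight $\ON$ is needed here, because $\omega^2$ is not closed when the dilaton varies.

We evaluate $\cQ_\alpha$ in the physical gauge. By \eqref{eq:hol}, $E_{\alpha\,\mu}{}^n=0$ and therefore $E_{\alpha\,\mb}{}^\mb=h_\alpha$. So \eqref{eq:rule} gives
\[
\del_\alpha\overline{\widehat\Omega}=\big(\tfrac12h_\alpha-\ii\cQ_\alpha\big)\overline{\widehat\Omega}.
\]
Since $\ON\vol=M\dd\mu$ and $\dd\mu$ does not vary, $\del_\alpha\log\ON=\del_\alpha\log M-\frac12h_\alpha$. Thus
\[
\del_\alpha\overline\Omega=\big(\del_\alpha\log M-\ii\cQ_\alpha\big)\overline\Omega.
\]
As usual we normalise $\Omega$ so that its periods are holomorphic functions of the parameters. The left side then has vanishing periods, so the constant in brackets is zero. With $\cK=-\log8M^2$ this reads
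\begin{equation}\label{eq:dQ1}
\cQ_\alpha=\tfrac\ii2\del_\alpha\cK,\qquad(\dd\cQ)_{\alpha\bb}=\del_\alpha\cQ_\bb-\del_\bb\cQ_\alpha=-\ii\,\del_\alpha\del_\bb\cK.
\end{equation}

\subsection{Its curvature}

In any gauge, define $\tau$ by $(\delta\widehat\Omega)^{3,0}=\tau\,\widehat\Omega$. The part of $\widehat\delta\eta$ orthogonal to $\eta$ does not contribute to $\tau$, so $\tau=\frac12E_\mu{}^\mu+\ii\theta$. Since $E_\mu{}^\mu=\frac12h+\ii\Lambda\cB$, we have
\begin{equation}\label{eq:theta}
\theta=\operatorname{Im}\tau-\tfrac12\Lambda\cB.
\end{equation}

Fix a point of $\cM$. Choose a family of ten-dimensional representatives whose first derivatives at that point are in the physical gauge. At each point of $X$, the quantities in \eqref{eq:theta} are now one-forms on $\cM$, and in the rest of this subsection $\dd$ acting on them is the exterior derivative on $\cM$. The measure is stationary at the chosen point, so there $\dd\cQ=\int\dd\theta\;\dd\mu$. We differentiate the two terms of \eqref{eq:theta} in turn.

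Take a local unitary coframe with $\widehat\Omega=e^1e^2e^3$, and write $\delta e^I=N^I{}_J\,e^J$ with $I=(i,\ib)$. Then $\tau=N^i{}_i$. Since parameter derivatives commute, $\del_\alpha N_\bb-\del_\bb N_\alpha=[N_\alpha,N_\bb]$. Only the off-diagonal blocks survive in the trace over $i$. By \eqref{eq:rule} these are $N^i{}_\jb=\frac12E_{\jb\ib}$ and $N^\jb{}_i=\frac12E_{ij}$. Using \eqref{eq:hol},
\[
(\dd\tau)_{\alpha\bb}=\tfrac14E_{\alpha\,\jb\ib}\,E_{\bb\,ij}.
\]
The real part of $\tau$ is $\frac12\delta\log\vol$, which is closed. Hence
\begin{equation}\label{eq:dtau}
(\dd\operatorname{Im}\tau)_{\alpha\bb}=-\tfrac\ii4\big(h_{\alpha\,\ib\jb}\,h_{\bb\,ij}-\cB_{\alpha\,\ib\jb}\,\cB_{\bb\,ij}\big).
\end{equation}

For the second term, \eqref{eq:rule} gives
\[
\delta\omega_{i\jb}=\ii h_{i\jb},\qquad\delta\omega_{\ib\jb}=\ii\cB_{\ib\jb},\qquad\delta\omega_{ij}=-\ii\cB_{ij}.
\]
The operator $\Lambda$ is built from the inverse of $\omega$. For a fixed two-form $\beta$ its variation is
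\[
\begin{split}
(\delta\Lambda)\beta&=-(\delta\omega^{1,1},\beta)+(\delta\omega^{2,0}+\delta\omega^{0,2},\beta)\\
&=-\ii h_{i\jb}\,\beta_{\ib j}+\tfrac\ii2\cB_{\ib\jb}\,\beta_{ij}-\tfrac\ii2\cB_{ij}\,\beta_{\ib\jb}.
\end{split}
\]
With \eqref{eq:hol} this gives
\[
(\del_\alpha\Lambda)\cB_\bb=-(\del_\bb\Lambda)\cB_\alpha=\ii\,h_{\alpha\,\ib j}\,h_{\bb\,i\jb}+\tfrac\ii2\cB_{\alpha\,\ib\jb}\,\cB_{\bb\,ij}.
\]
From \eqref{eq:var} we have $\del_\alpha\cB_\bb-\del_\bb\cB_\alpha=2\langle\fa_\alpha\wedge\fa_\bb\rangle$, and $\Lambda\langle\fa_\alpha\wedge\fa_\bb\rangle=\ii\langle\fa_{\alpha\,\ib},\fa_{\bb\,i}\rangle$. Therefore
\begin{equation}\label{eq:dLB}
\big(\dd\,\Lambda\cB\big)_{\alpha\bb}=2\ii\,h_{\alpha\,\ib j}\,h_{\bb\,i\jb}+\ii\,\cB_{\alpha\,\ib\jb}\,\cB_{\bb\,ij}+2\ii\,\langle\fa_{\alpha\,\ib},\fa_{\bb\,i}\rangle.
\end{equation}

Subtracting half of \eqref{eq:dLB} from \eqref{eq:dtau}, we find that $(\dd\theta)_{\alpha\bb}$ is $-\ii$ times \eqref{eq:integrand}. So $(\dd\cQ)_{\alpha\bb}=-\ii G_{\alpha\bb}$. Comparison with \eqref{eq:dQ1} gives
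\begin{equation}\label{eq:main}
G_{\alpha\bb}=\del_\alpha\del_\bb\cK,\qquad\cK=-\log8M^2.
\end{equation}
In the auxiliary theory this is exact for all sufficiently small $\alpha'$. By \S\ref{s:hull} it holds for the heterotic string through order $\alpha'^2$.

\section{The matter field metric and Yukawa couplings}\label{s5}

A charged field in a representation $\boldsymbol R$ of $\mathfrak g$ comes from a fluctuation $C^\xi\phi_\xi$ of the gauge field. Here $\phi_\xi$ is a $(0,1)$-form valued in the bundle $\cE_{\boldsymbol r}$ that is paired with $\boldsymbol R$ in the adjoint of $E_8{\times}E_8$. We let $\xi$ run over all such fields.

\subsection{The matter field metric}

A charged fluctuation is orthogonal to $\IF$ in the gauge algebra. It therefore does not source $E_{mn}$ at linear order, and \eqref{eq:HS} and \eqref{eq:constraints} reduce to
\begin{equation}\label{eq:harm}
\delb_A\phi_\xi=0,\qquad\Lambda\,\del_A\phi_\xi=0,\qquad\hn^m\phi_{\xi\,m}=0.
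\end{equation}
The last two equations are equivalent, since each says that $\del_A(\ON\,\omega^2\phi_\xi)=0$. They select, in each class of $H^1(X,\cE_{\boldsymbol r})$, the representative that is orthogonal to the $\delb_A$-exact forms in the measure $\dd\mu$. From \eqref{eq:q},
\begin{equation}\label{eq:Gexact}
G_{\xi\zb}=\frac{\alpha'}4\int_X\dd\mu\;g^{\mu\nb}\phi^\dag_{\zb\mu}\phi_{\xi\nb}=\frac{\alpha'}{4M}\int_X\tfrac12\ON\,\omega^2\;\ii\,\phi_\zb^\dag\,\phi_\xi.
\end{equation}

We now expand about the Calabi--Yau background of \S\ref{s:first}, holding the cohomology classes fixed. Four things in \eqref{eq:Gexact} can change.
\begin{enumerate}
\item The integral $M$ does not change at first order, by \eqref{eq:dbal}.
\item The representatives change by $\delb_A$-exact forms. These are orthogonal to the harmonic forms and do not contribute at first order.
\item The four-form $\frac12\ON\omega^2$ changes by $-\ON\star\sigma$. This gives the last term of \eqref{eq:G}.
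\item The hermitian metric on $\cE$ changes, so that $\phi^\dag\phi$ is replaced by $\phi^\dag(1+s)\phi$ for some hermitian endomorphism $s$.
\end{enumerate}
To find $s$, note that the curvature changes by $\delb_A\del_As$. The equation $\ON\,\omega^2F=0$ and \eqref{eq:dbal} then give $\Lambda\,\delb_A\del_As=(\sigma,F)$. On a hermitian Yang--Mills bundle of slope zero, $\ii\Lambda\delb_A\del_A=\frac12\Delta_A$ on sections. So
\[
\Delta_As=2(\sigma,\ii F).
\]
The source lies in the complexified structure algebra, where $\Delta_A$ is invertible. This proves \eqref{eq:G} and \eqref{eq:sigma}.

There is a simple check. The same calculation applies to a change of K\"ahler class at fixed volume, with $\sigma$ a primitive harmonic form. For the standard embedding $s$ is then the variation of the metric, and a harmonic $\phi\in H^1(X,T_X)$ is symmetric once its index is lowered. The two corrections in \eqref{eq:G} therefore cancel. This agrees with the result of \cite{DKL} that the metric for these fields depends on the K\"ahler class only through the volume.

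\subsection{Fermions and Yukawa couplings}

The gaugino $\chi$ has a Lagrangian proportional to $\alpha'e^{-2\Phi}\Tr\bar\chi\big(\Gamma^M\nabla_M-\frac14\slashed H\big)\chi$. Its charged zero modes on $X$ solve $\Dsl\chi=0$, with $\Dsl$ the operator \eqref{eq:D} coupled to $A$. For any bundle-valued one-form, Appendix~\ref{appA} gives
\begin{equation}\label{eq:oneform}
\Dsl(\slashed\phi\,\eta)=\slashed{\dd_A\phi}\,\eta+(\hn^m\phi_m)\,\eta.
\end{equation}
By \eqref{eq:harm}, $\dd_A\phi_\xi$ is a primitive $(1,1)$-form and so annihilates $\eta$. Hence the spinors $\slashed\phi_\xi\eta$ remain zero modes in the presence of torsion and a varying dilaton.

These have the same algebraic form as the zero modes of \cite{McOrist}. The bilinears are therefore the same at each point of $X$, and the only change is that $\vol/V$ is replaced by $\dd\mu$. The kinetic term gives \eqref{eq:Gexact} again. The cubic term is a constant multiple of
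\[
\alpha'\int_X\dd\mu\;\widehat\Omega^{\mb\nb\bar\kappa}\Tr\big(\phi_{\xi\mb}[\phi_{\zeta\nb},\phi_{\pi\bar\kappa}]\big)=\frac{\ii\alpha'}M\int_X\Omega\,\Tr\big(\phi_\xi\{\phi_\zeta,\phi_\pi\}\big).
\]
The factor $1/M=2\sqrt2\,e^{\cK/2}$ takes the place of $1/(V\ON)=2\sqrt2\,e^{\cK_0/2}$. So the coupling is $e^{\cK/2}\cY_{\xi\zeta\pi}$, with
\begin{equation}\label{eq:Y}
\cY_{\xi\zeta\pi}=c\,\alpha'\int_X\Omega\,\Tr\big(\phi_\xi\{\phi_\zeta,\phi_\pi\}\big)
\end{equation}
and $c$ the same numerical constant as in \cite{McOrist}. This depends only on cohomology classes, as the non-renormalisation of the superpotential requires. That the prefactor is exactly $e^{\cK/2}$ is an independent check of \eqref{eq:main} in the auxiliary theory.

\section{The final result}\label{s6}

Through order $\alpha'^2$, the kinetic terms and the charged Yukawa couplings are those of the K\"ahler potential and cubic superpotential
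\begin{equation}
\cK_{\rm tot}=-\log8M^2+G_{\xi\zb}\,C^\xi C^\zb+\cdots,\qquad\mathcal W=\tfrac13\cY_{\xi\zeta\pi}\,C^\xi C^\zeta C^\pi+\cdots,
\end{equation}
with $M$, $G_{\xi\zb}$ and $\cY_{\xi\zeta\pi}$ given by \eqref{eq:mu}, \eqref{eq:G} and \eqref{eq:Y}. The terms omitted from $\cK_{\rm tot}$ are of higher order in the charged fields, or are holomorphic or antiholomorphic in them.

Along a flat direction, an expectation value for the charged fields defines a bundle with a larger structure group. Whenever that bundle satisfies the assumptions of \S\ref{s2}, equation \eqref{eq:main} gives the K\"ahler potential on this branch to all orders in the charged fields.

To normalise the Yukawa couplings, choose a basis that is orthonormal for the leading term of \eqref{eq:G}. Then $G_{\xi\zb}=\delta_{\xi\zb}+\Gamma_{\xi\zb}$, where
\[
\Gamma_{\xi\zb}=\frac{\alpha'}{4V}\int_X\Big(g^{\mu\nb}\phi^\dag_{\zb\mu}\,s\,\phi_{\xi\nb}-\big(\sigma,\ii\,\phi_\zb^\dag\phi_\xi\big)\Big)\vol
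\]
is of relative order $\alpha'$. By \eqref{eq:dbal}, $e^{\cK/2}$ has no correction of this order. If $\widehat\cY^{\,0}$ denotes the normalised couplings computed on the Calabi--Yau manifold, the corrected ones are
\begin{equation}
\widehat\cY_{\xi\zeta\pi}=\widehat\cY^{\,0}_{\xi\zeta\pi}-\frac12\sum_\kappa\Big(\Gamma_{\xi\bar\kappa}\,\widehat\cY^{\,0}_{\kappa\zeta\pi}+\Gamma_{\zeta\bar\kappa}\,\widehat\cY^{\,0}_{\xi\kappa\pi}+\Gamma_{\pi\bar\kappa}\,\widehat\cY^{\,0}_{\xi\zeta\kappa}\Big),
\end{equation}
with an error of relative order $\alpha'^2$.

\section{The special geometry form fails at order $\alpha'^2$}\label{s7}

\subsection{The difference of the two potentials}

Since $\frac43\int\omega^3=8V$, we have
\begin{equation}\label{eq:diff}
\cK-\cK_0=\log\frac{V\int\ON^2\,\vol}{\big(\int\ON\,\vol\big)^2}.
\end{equation}
By the Cauchy--Schwarz inequality this is non-negative, and it vanishes only when the dilaton is constant. We found in \S\ref{s:first} that $\ON\propto1-u+\cO(\alpha'^2)$, where $u=\Delta^{-1}f$ has mean zero. The $\cO(\alpha'^2)$ part of $\ON$ cancels in the ratio, and we obtain
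\begin{equation}
\cK-\cK_0=\cD+\cO(\alpha'^3),\qquad\cD=\frac1V\int_X\big(\Delta^{-1}f\big)^2\vol.
\end{equation}
This is the second equality in \eqref{eq:K}.

So $\cK_0$ is a potential for the moduli metric through order $\alpha'^2$ if and only if $\cD$ is pluriharmonic. As $\cD$ is already of order $\alpha'^2$, this can be tested in the complex coordinates of the $\alpha'=0$ moduli space.

\subsection{A family of bundles on the quintic}

Let $X\subset\mathbb P^4$ be the Fermat quintic $P=\sum_{k=0}^4x_k^5=0$, with a fixed Ricci-flat metric. For $z\in\mathbb C$ define the quartics
\[
P_0=x_0^3(x_0+zx_1),\qquad P_1=x_1^4-zx_0^4,\qquad P_k=x_k^4\quad(k=2,3,4).
\]
They satisfy $\sum x_kP_k=P$. By the Euler sequence they define a map $P_{(z)}:T_{\mathbb P^4}|_X\to\cO_X(5)$, and we set
\begin{equation}\label{eq:Ez}
\cE_z=\ker P_{(z)}.
\end{equation}
These are among the deformations of the tangent bundle introduced in \cite{Witten}, and $\cE_0=T_X$. In Appendix~\ref{appB} we show that
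\begin{enumerate}
\item $\cE_z$ is a stable reflexive sheaf of rank three with $c_1=0$, for every $z$;
\item $\cE_z$ is a vector bundle for $|z|<1$, whereas $\cE_1$ fails to be locally free at one point $x_*$.
\end{enumerate}

For $|z|<1$ the bundle has $c_2(\cE_z)=c_2(T_X)$, so it defines a vacuum at large radius \cite{WW,AGF}. For $z$ to be a modulus we must also be able to solve $\delta H=\dd\cB-2\langle\fa\wedge\IF\rangle$ for $\cB$. At fixed complex structure $\delta H=\ii(\del-\delb)\delta\omega$, which integrates to zero against closed forms of pure type. The only obstruction is therefore the pairing of $\Tr(\fa^{0,1}F)$ with $H^{2,1}(X)$. This is the Serre dual of the Atiyah map $H^1(T_X)\to H^2(\operatorname{End}\cE_z)$. That map vanishes. Indeed, every deformation of the quintic has the form $P\to P+\delta P$, and the bundle follows it by $P_k\to P_k+\frac15\del_k\delta P$. So the unit disc is a holomorphic family of vacua.

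\subsection{The dilaton is not constant}

Let $F_z$ be the curvature of the hermitian Yang--Mills connection on $\cE_z$. We claim that
\begin{equation}\label{eq:blowup}
\sup_X|F_z|\to\infty\qquad\text{as }z\to1.
\end{equation}

Suppose instead that the curvatures are uniformly bounded along a sequence $z_n\to1$. The bundles $\cE_{z_n}$ are all isomorphic as smooth hermitian bundles. By Uhlenbeck's compactness theorem \cite{Uhlenbeck} and elliptic regularity, a subsequence of the connections converges smoothly after unitary gauge transformations. The limit is a hermitian Yang--Mills connection, so it defines a semistable vector bundle $\cE_\infty$ with $c_1=0$ \cite{Kobayashi}.

Rescale the inclusions $\cE_{z_n}\to T_{\mathbb P^4}|_X$ to have unit $L^2$ norm. They are holomorphic for a convergent sequence of $\delb$-operators. By elliptic estimates, a subsequence converges to a non-zero holomorphic map $\cE_\infty\to T_{\mathbb P^4}|_X$. Its composition with $P_{(1)}$ vanishes, so we obtain a non-zero map $\iota:\cE_\infty\to\cE_1$.

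The image of $\iota$ is a quotient of a semistable bundle of degree zero, so its degree is non-negative. Since $\cE_1$ is stable, the image must have rank three. Both determinants are trivial, so $\det\iota$ is a holomorphic function on $X\setminus\{x_*\}$ that is not identically zero. By Hartogs' theorem it is a non-zero constant. Thus $\iota$ is an isomorphism away from $x_*$. Both sheaves are reflexive, so it is an isomorphism on $X$. This is impossible, because $\cE_1$ is not locally free, and \eqref{eq:blowup} follows.

Now consider $\cD$ as a function on the unit disc. It is non-negative, and $\cD(0)=0$ because $z=0$ is the standard embedding. The function $\Tr|R|^2$ does not depend on $z$, so \eqref{eq:blowup} shows that $f\not\equiv0$, and hence $\cD>0$, for $z$ near $1$. A non-negative harmonic function that vanishes at an interior point vanishes identically. So there is a point of the open disc at which
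\[
\del_z\del_{\bar z}\cD\neq0.
\]
At this point the bundle is smooth and stable, and the large radius expansion is valid. There $\del_z\del_{\bar z}\cK_0$ differs from the moduli metric at order $\alpha'^2$. By \S\ref{s:hull}, this is so whether $\cK_0$ is evaluated on the fields of \cite{BdR} or on the redefined fields of \cite{MP,MY}.

\section{Outlook}

We have obtained the kinetic terms and the charged Yukawa couplings of large radius heterotic vacua through order $\alpha'^2$. The conjecture of \cite{CDM} is false as stated. Its underlying idea, that the corrections are hidden in the hermitian form, survives at this order once $\cK_0$ is replaced by $-\log8M^2$.

Our argument does not reach order $\alpha'^3$, where the ten-dimensional action acquires new terms. One of these gives the well-known correction proportional to $\zeta(3)$ and the Euler number, so \eqref{eq:main} should not be read as an all-orders statement about the string. We have also not computed the terms of higher order in charged fields along directions that are not flat.

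We have not evaluated $\Gamma_{\xi\zb}$ in an example. Once the Ricci-flat metric and the hermitian Yang--Mills connection are known, this requires only the two linear equations \eqref{eq:sigma}. It would show how accurate the leading-order quark masses are at moderate volume. Line bundle models would need a small extension of \S\ref{s3}, because abelian factors in the structure group gauge some of the axions.

\appendix

\section{Spinor identities}\label{appA}

The operator $\Dsl$ is the Dirac operator of heterotic generalised geometry \cite{CMTW}, and the combination $\widehat\delta\eta$ is suggested by that formalism. We derive what we need directly. For a two-form $\cB$ and a one-form $\phi$,
\begin{equation}\label{eq:cliff}
\gamma^m\slashed H_m=3\slashed H,\qquad[\gamma_m,\slashed\cB]=2\cB_{mn}\gamma^n,\qquad\{\slashed H,\slashed\phi\}=2\phi^m\slashed H_m.
\end{equation}

\subsection{The variation of $\Dsl$}

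With our choice of coframe $\delta\gamma^m=-\frac12h^{mn}\gamma_n$, and the three terms of $\Dsl$ vary as follows. The first line is the standard variation of the Dirac operator \cite{BG}.
\[
\begin{split}
\delta(\gamma^m\nabla_m)&=-\tfrac12h^{mn}\gamma_m\nabla_n+\tfrac14(\del_mh-\nabla^nh_{nm})\gamma^m,\\
\delta(\slashed H)&=-\tfrac12h^{mn}\gamma_m\slashed H_n+\slashed{\delta H},\\
\delta(\slashed{\dd\Phi})&=-\tfrac12h^{mn}\gamma_m\del_n\Phi+\gamma^m\del_m\delta\Phi.
\end{split}
\]
When $\delta\Dsl$ acts on $\eta$, the terms with $\nabla_n$ and $\slashed H_n$ cancel by \eqref{eq:KSE}. The product $\slashed\fa\,\slashed\IF$ is the sum of the Clifford action of $\fa\wedge\IF$ and of $\fa^n\IF_{nm}\gamma^m$. Since $\slashed\IF\eta=0$, this gives
\[
\slashed{\delta H}\,\eta=\slashed{\dd\cB}\,\eta+2\langle\fa^n,\IF_{nm}\rangle\gamma^m\eta.
\]
Varying $\Dsl\eta=0$, we therefore find
\begin{equation}\label{eq:A1}
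\Dsl\,\delta\eta=\tfrac14\slashed{\dd\cB}\,\eta+\tfrac14\big(\hn^nh_{nm}+4\del_m\varpi+2\langle\fa^n,\IF_{nm}\rangle\big)\gamma^m\eta.
\end{equation}

\subsection{The action of $\Dsl$ on $\slashed\cB\eta$ and $\slashed\phi\eta$}

By the first equation of \eqref{eq:KSE},
\[
\Dsl(\slashed\cB\eta)=\big(\slashed{\dd\cB}+\nabla^n\cB_{nm}\gamma^m+\tfrac14\gamma^m\slashed\cB\slashed H_m-\tfrac14\slashed H\slashed\cB-\slashed{\dd\Phi}\,\slashed\cB\big)\eta.
\]
Put $U=\frac12\cB^m{}_nH_{mpq}\gamma^{npq}$. Then \eqref{eq:cliff} gives
\[
\begin{split}
\gamma^m\slashed\cB\slashed H_m&=3\slashed\cB\slashed H+2U+2\cB^{np}H_{npm}\gamma^m,\\
\slashed H\slashed\cB&=\slashed\cB\slashed H+2U,\\
\slashed{\dd\Phi}\,\slashed\cB&=\slashed\cB\,\slashed{\dd\Phi}+2\del^n\Phi\,\cB_{nm}\gamma^m.
\end{split}
\]
The terms with $U$ cancel. The terms with $\slashed\cB$ on the left add up to $\slashed\cB(\frac12\slashed H-\slashed{\dd\Phi})\eta=0$. What remains is
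\begin{equation}\label{eq:A2}
\Dsl(\slashed\cB\eta)=\slashed{\dd\cB}\,\eta+\big(\hn^n\cB_{nm}+\tfrac12H_{mnp}\cB^{np}\big)\gamma^m\eta.
\end{equation}
Subtracting a quarter of \eqref{eq:A2} from \eqref{eq:A1} proves \eqref{eq:key}.

In the same way, for a one-form,
\[
\Dsl(\slashed\phi\eta)=\big(\slashed{\dd_A\phi}+\nabla^m\phi_m+\tfrac14\gamma^m\slashed\phi\slashed H_m-\tfrac14\slashed H\slashed\phi-\slashed{\dd\Phi}\,\slashed\phi\big)\eta.
\]
By \eqref{eq:cliff} the last three terms equal $\slashed\phi(\slashed{\dd\Phi}-\frac12\slashed H)-2\phi^m\del_m\Phi$. This proves \eqref{eq:oneform}.

\section{Stability of the sheaves $\cE_z$}\label{appB}

Let $Z$ be the subscheme of $X$ cut out by the $P_k$. At a point of $Z$ we have $x_2=x_3=x_4=0$. If $x_0=0$ then $P_1=0$ forces $x_1=0$, which is impossible. So $x_0=-zx_1$, and $P_1=0$ gives $z^5=1$. Thus $Z$ is empty unless $z^5=1$, and in that case it is supported at one point. For $z=1$ this point is $x_*=(1:-1:0:0:0)$. There is an exact sequence
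\begin{equation}\label{eq:res}
0\to\cE_z\to T_{\mathbb P^4}|_X\to\cO_X(5)\to\cO_Z\to0.
\end{equation}

As the kernel of a map of vector bundles, $\cE_z$ is reflexive. It has rank three and $c_1=0$, and it is locally free away from $Z$. If $\cE_1$ were locally free at $x_*$, then \eqref{eq:res} would give a free resolution of length two of a non-zero module of finite length. The Auslander--Buchsbaum formula forbids this on a smooth threefold.

The Picard group of $X$ is generated by $\cO_X(1)$. A destabilising subsheaf of rank one therefore gives a non-zero section of $\cE_z$, and one of rank two gives a non-zero section of $\cE_z^*$. It is enough to show that neither sheaf has sections.

Since $H^1(\cO_X)=0$, a section of $T_{\mathbb P^4}|_X$ is a set of five linear forms $\ell_k$, modulo $\ell_k=x_k$. It lies in $\cE_z$ when $\sum\ell_kP_k$ is a constant multiple of $P$. After subtracting a multiple of $x_k$ we may assume that $\sum\ell_kP_k=0$ as a polynomial. For $k\ge2$, only $\ell_kP_k$ contains monomials divisible by $x_k^4$, so $\ell_k=0$. What is left is $\ell_0\,x_0^3(x_0+zx_1)=-\ell_1P_1$. Since $x_0$ does not divide $P_1$, the cube $x_0^3$ divides the linear form $\ell_1$. So $\ell_1=\ell_0=0$, and $H^0(\cE_z)=0$.

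Since $Z$ is empty or has codimension three, $\mathcal{E}xt^k(\cO_Z,\cO_X)=0$ for $k\le2$. Dualising \eqref{eq:res} then gives
\[
0\to\cO_X(-5)\to T^*_{\mathbb P^4}|_X\to\cE_z^*\to0.
\]
The middle term is a subbundle of $\cO_X(-1)^5$ and so has no sections. Also $H^1(\cO_X(-5))=0$. Hence $H^0(\cE_z^*)=0$, and $\cE_z$ is stable.

\end{document}
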